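\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\tilde}{\widetilde}

\title{Contact systems of geodesic segments in negative curvature and the global rigidity of pointed pseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen showed that the contact graphs of generic systems of line segments in the plane are the planar $(2,3)$-sparse graphs. We prove the corresponding theorem for every closed surface of negative curvature, and more generally for every cocompact discrete symmetry group of a negatively curved plane. The answer is a gain sparsity count that does not depend on the metric. If no segment has a free end, the proportions in which the contacts divide the segments can be prescribed at will, and they determine the system. The main tool is a stretchability criterion for surface graphs with prescribed straight and reflex angles. We also prove a theorem of Cauchy type: a pointed pseudotriangulation, in the Euclidean plane or on a closed hyperbolic surface, is determined together with the ambient metric by its combinatorial type and its edge lengths.
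\end{abstract}

\section{Introduction}

Several classical theorems say that an edge count is the only obstruction to representing a plane graph in a prescribed geometric way. Their symmetric versions are statements about graphs on quotient surfaces, and these have mostly been studied in flat geometry. Yet all but finitely many closed surfaces are hyperbolic. This paper works in negative curvature, starting from two planar results.

The first is the theorem of Thomassen \cite{Tho} that a graph is the contact graph of a generic system of segments exactly when it is planar and $(2,3)$-sparse. Cruickshank and Schulze \cite{CS} extended it to Euclidean symmetry groups generated by one translation or one rotation. They asked about the other discrete Euclidean groups, and observed that the inductive constructions behind their proof appear to become much harder. Indeed, a related theorem on circular arcs in the flat torus rests on a list of 116 base graphs \cite{CKPS}. We know of no previous characterisation for any surface of genus at least two.

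The second concerns pointed pseudotriangulations. Streinu \cite{Str} and Haas et al.\ \cite{Haas} showed that their graphs are the planar Laman graphs, and Orden et al.\ \cite{OSSS} proposed studying them on closed surfaces. In the plane they are infinitesimally rigid, so their edge lengths determine them locally. We show that the edge lengths determine them globally within a combinatorial type, and that on a hyperbolic surface they determine the surface as well.

Our main results are the following.
\begin{enumerate}
\item We characterise the graphs of generic symmetric contact systems of geodesic segments for every cocompact discrete group of isometries of a negatively curved plane. Rotations and reflections are allowed, and the curvature may vary (Theorem \ref{thm_main}).
\item We show that a contact system without free ends has exactly one realisation for each choice of the proportions in which its segments are divided (Theorem \ref{thm_proportions}). This plays the role of the uniqueness statement in the circle packing theorem.
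\item For the same groups, we decide when a graph can be drawn with geodesic edges and prescribed straight and reflex angles (Theorem \ref{thm_stretch}).
\item We prove that pointed pseudotriangulations with the same combinatorial type and the same edge lengths are isometric (Theorem \ref{thm_cauchy}). We have not found this in the literature even for the Euclidean plane.
\item On a closed orientable hyperbolic surface, we identify the graphs of contact systems without free ends with the embedded minimally rigid graphs of Dewar et al.\ \cite{Dew} (Corollary \ref{cor_rigid}).
\end{enumerate}

No inductive construction is needed. We first turn a sparse graph into a contact system of curves, and then straighten all the curves at once by solving equilibrium equations.

The idea of straightening by a directed form of Tutte's theorem comes from planar work of Haas et al.\ \cite{Haas}, de Fraysseix and Ossona de Mendez \cite{FM}, and Aerts and Felsner \cite{AF}; see also Kenyon and Sheffield \cite{KS}. Tutte's theorem on surfaces goes back to Colin de Verdi\`ere \cite{CdV}. We use its extension to positive asymmetric weights by Luo, Wu and Zhu \cite{LWZ}, and a recent version for essentially $3$-connected graphs is in \cite{LL}. What we have to add is control of the limit in which some weights vanish.

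\subsection{Comments on the presentation}

Apart from Hall's theorem and standard facts about negative curvature \cite{BH}, the only external result behind points 1 to 4 is Theorem \ref{thm_LWZ}. The two technical results that drive the argument are stated in Section \ref{sec_statements}. Their proofs occupy Sections \ref{sec_unions} to \ref{sec_stretch}, after the geometric applications.

\section{Terminology and notation}

\subsection{Groups}

Throughout, $X$ is a complete simply connected Riemannian surface of negative curvature, and $\Gamma$ is a discrete group of isometries of $X$ with compact quotient $O=X/\Gamma$. We write $\Sigma\subset O$ for the image of the points with trivial stabiliser. If $\Gamma$ acts freely then $\Sigma=O$ is an arbitrary closed negatively curved surface, orientable or not.

We use the following standard facts. The group $\Gamma$ is residually finite and has a torsion-free subgroup of finite index. A nontrivial element of finite order is a rotation or a reflection, and the fixed line of a reflection is called a \emph{mirror}. An element of infinite order translates along a unique geodesic, its \emph{axis}, and its displacement tends to infinity with the distance from the axis. Two axes with a common end coincide, and every mirror is an axis.

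A subgroup is \emph{elementary} if it is finite or preserves an axis; equivalently, if it is virtually cyclic. Any other subgroup, such as $\Gamma$ itself, contains two elements of infinite order with different axes.

The distance between two points moving along geodesics at constant speeds is a convex function of time. If it is constant and positive while the points move, then they move along the same geodesic. The distance from a fixed point or a fixed geodesic is convex along any segment, and cannot be constant and positive there.

A closed set $K\subset X$ is \emph{periodic} if it is invariant under some $\gamma\in\Gamma$ of infinite order and $K/\langle\gamma\rangle$ is compact. A \emph{tip} of $K$ is a point of $K$ that is not interior to a geodesic segment contained in $K$.

\begin{lemma}\label{lem_tips}
A compact set with more than one point has at least two tips, and it has at least three unless it lies in a geodesic. A periodic set has a tip unless it lies in a geodesic.
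\end{lemma}

\begin{proof}
A point of $K$ at maximal positive distance from a given point or geodesic is a tip. In the compact case take $x_1$ farthest from some point of $K$, then $x_2$ farthest from $x_1$, and then $x_3$ farthest from the geodesic through $x_1$ and $x_2$. In the periodic case take a point farthest from the axis of $\gamma$.
\end{proof}

\subsection{Surface graphs}

A \emph{$\Sigma$-graph} $G$ is a finite non-empty graph embedded in $\Sigma$, possibly with loops and parallel edges. Its preimage $\tilde G\subset X$ is a plane graph on which $\Gamma$ acts freely. Two $\Sigma$-graphs are \emph{equivalent} if a $\Gamma$-equivariant homeomorphism of $X$ takes one preimage to the other.

The \emph{faces} of $G$ and $\tilde G$ are the components of $O-G$ and $X-\tilde G$. They need not be discs. An \emph{angle} at a vertex is a sector between consecutive half-edges. A \emph{subcomplex} of $G$ or of $\tilde G$ is a closed set that is a union of vertices, edges and faces. Thus it consists of a subgraph together with some faces whose boundaries lie in that subgraph.

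For a connected subcomplex $K$ of $G$, let $\Gamma_K$ be the stabiliser of a component of its preimage in $X$. This group is defined up to conjugacy. For a subgraph it is the usual gain group, as in \cite{JKT}.

\section{Symmetric contact systems}

Following \cite{CS}, a \emph{generic $\Gamma$-symmetric contact system} is a non-empty set $\mathcal L$ of geodesic segments in $X$ with these properties.
\begin{itemize}
\item[(S1)] $\mathcal L$ is $\Gamma$-invariant and has finitely many orbits.
\item[(S2)] No point is interior to two segments, and no point is an endpoint of two segments.
\item[(S3)] Every point of every segment has trivial stabiliser.
\end{itemize}
So two segments can meet only where an endpoint of one lies in the interior of the other, and they are transverse there. Such a point is a \emph{contact}. The other endpoints are \emph{free ends}.

Choose equivariantly, in the interior of each segment, a closed subsegment containing all the contacts in that interior. Collapse these subsegments to points and discard the pieces that lead to free ends. The quotient by $\Gamma$ is a $\Sigma$-graph, well defined up to equivalence, which we call the \emph{graph of $\mathcal L$}. Its vertices are the orbits of segments and its edges are the orbits of contacts. The same definitions make sense with arcs in place of geodesic segments.

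\section{Gain sparsity counts}

For a graph $H$ put $f(H)=2|V(H)|-|E(H)|$. For a subgroup $A\leq\Gamma$ put
\[
\kappa(A)=\begin{cases}
3&\text{if $A$ is trivial,}\\
2&\text{if $A$ has order two,}\\
1&\text{if $A$ is elementary and has more than two elements,}\\
0&\text{if $A$ is not elementary.}
\end{cases}
\]
A $\Sigma$-graph is \emph{sparse} if $f(H)\geq\kappa(\Gamma_H)$ for every connected subgraph $H$ with at least one edge. On a closed surface the value $2$ does not occur, and this is the $(2,3,1,0)$-gain sparsity of \cite{JKT,Dew}.

\begin{theorem}\label{thm_main}
A $\Sigma$-graph is equivalent to the graph of a generic $\Gamma$-symmetric contact system of geodesic segments if and only if it is sparse.
\end{theorem}

The counts for rotations agree with those of \cite{CS}. The count for a translation drops from $2$ to $1$, because in negative curvature a periodic system can stay on one side of the axis and approach it without having a free end there. Compact hyperbolic surfaces with geodesic boundary are also covered, by regarding the boundary as a mirror.

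By a \emph{realisation} of $\mathcal L$ we mean its image under an equivariant homeomorphism that takes each segment to a geodesic segment. Its segments and contacts are labelled by those of $\mathcal L$.

\begin{theorem}\label{thm_proportions}
Let $\mathcal L$ be a generic $\Gamma$-symmetric contact system. For each orbit of segments, prescribe positive proportions for the pieces into which the contacts divide a segment. Then $\mathcal L$ has a realisation with these proportions. If $\mathcal L$ has no free ends, this realisation is unique.
\end{theorem}

\subsection{Necessity of the gain sparsity counts}

\begin{proposition}\label{prop_nec}
The graph of a generic $\Gamma$-symmetric contact system is sparse.
\end{proposition}

\begin{proof}
Let $H$ be a connected subgraph with an edge. Keep only the segments that correspond to vertices of $H$, and shorten them slightly so as to remove the contacts that are not edges of $H$. A component $K$ of their union has stabiliser $\Gamma_H$, which acts freely on the free ends of $K$ with $f(H)$ orbits. In particular $f(H)\geq0$.

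The set $K$ contains two transverse segments, and its tips are free ends. If $\Gamma_H$ is finite then Lemma \ref{lem_tips} gives $|\Gamma_H|\,f(H)\geq3$. If $\Gamma_H$ is infinite and elementary then $K$ is periodic, and the lemma gives $f(H)\geq1$.
\end{proof}

\section{Stretching and placing ends: statements}\label{sec_statements}

A \emph{marked graph} is a $\Sigma$-graph $M$ in which each vertex is of one of three kinds:
\begin{itemize}
\item \emph{straight}, with two distinguished half-edges;
\item \emph{reflex}, of degree at least two and with a distinguished angle;
\item \emph{unmarked}.
\end{itemize}
We require that no closed walk passes through each of its vertices along a distinguished pair of half-edges. A \emph{stretching} of $M$ is an equivariant homeomorphism of $X$ that makes every edge of $\tilde M$ a geodesic segment, every distinguished pair of half-edges opposite, and every distinguished angle greater than $\pi$.

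A vertex $v$ of a subcomplex $K$ of $\tilde M$ is \emph{extreme} in $K$ unless one of the following holds:
\begin{itemize}
\item $v$ is straight and both distinguished edges are in $K$;
\item $v$ is reflex and the face containing its distinguished angle is in $K$;
\item $v$ is unmarked and all faces at $v$ are in $K$.
\end{itemize}

\begin{theorem}\label{thm_stretch}
A marked graph $M$ has a stretching if and only if the following conditions hold for subcomplexes of $\tilde M$.
\begin{itemize}
\item[(E1)] A compact subcomplex with an edge has at least two extreme vertices.
\item[(E2)] A compact subcomplex containing a cycle has at least three extreme vertices.
\item[(E3)] A non-empty periodic subcomplex has an extreme vertex.
\end{itemize}
In that case the ratio of the lengths of the two distinguished edges can be prescribed at every straight vertex of $M$.
\end{theorem}

\begin{proof}
See Section \ref{sec_stretch}.
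\end{proof}

The planar prototypes of this criterion are in \cite{Haas} for reflex angles and in \cite{FM,AF} for straight ones.

A \emph{system of ends} on a $\Sigma$-graph $G$ consists of an orientation of the edges together with some short arcs, each leaving a vertex into a face. The \emph{ends} of a vertex are its outgoing edges and its short arcs, and we require every vertex to have exactly two ends. This structure lifts to $\tilde G$. A \emph{loose end} of a subcomplex $K$ is an end of a vertex of $K$ that is not contained in $K$.

\begin{proposition}\label{prop_ends}
A sparse $\Sigma$-graph $G$ without isolated vertices has a system of ends such that every compact subcomplex of $\tilde G$ with an edge has at least three loose ends, and every non-empty periodic subcomplex of $\tilde G$ has a loose end.
\end{proposition}

\begin{proof}
See Section \ref{sec_unions}.
\end{proof}

\section{Sufficiency of the counts}

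A symmetric contact system of arcs defines a marked graph, whose vertices are the orbits of contacts and of free ends. Free ends are unmarked. Each contact is straight, and its distinguished half-edges are those of the arc that passes through it. We call the third half-edge at a contact its \emph{stem}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Necessity is Proposition \ref{prop_nec}. Let $G$ be sparse. Attaching a pendant edge to an isolated vertex preserves sparsity, and the extra segment can be deleted at the end. So we may assume that $G$ has no isolated vertices.

Take the system of ends from Proposition \ref{prop_ends}. The two ends of a vertex $v$ form an arc through $v$. Slide the heads of the edges entering $v$ to distinct points of this arc near $v$. The result lifts to a symmetric contact system of arcs with graph $G$. Let $M$ be its marked graph. The faces of $M$ correspond to those of $G$, and it suffices to verify (E1)--(E3).

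Given a subcomplex $K$ of $\tilde M$, define a subcomplex $K'$ of $\tilde G$ as follows.
\begin{itemize}
\item Its vertices are the arcs that have an edge in $K$.
\item Its edges are the contacts at which $K$ contains the stem and at least one distinguished edge.
\item Its faces are those of $K$.
\end{itemize}
If $K$ is compact or periodic then so is $K'$.

We claim that the loose ends of $K'$ inject into the extreme vertices of $K$. Consider a loose end of an arc $\sigma\in V(K')$. Among the vertices on edges of $\sigma$ that belong to $K$, let $y$ be the one nearest to this end along $\sigma$. There are three cases.
\begin{enumerate}[(a)]
\item The vertex $y$ is interior to $\sigma$. Then exactly one distinguished edge at $y$ is in $K$.
\item The vertex $y$ is the end of $\sigma$ and is a contact. Since the end is loose, neither distinguished edge at $y$ is in $K$.
\item The vertex $y$ is a free end. Since the end is loose, its face is not in $K$.
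\end{enumerate}
In each case $y$ is extreme. The descriptions exclude one another and each determines the loose end from $y$. This proves the claim.

Suppose that $K$ is compact and has an edge. Then $K'$ either has an edge or consists of isolated vertices, and so has at least two loose ends. A cycle in $K$ cannot stay inside one arc, so it uses a stem and a distinguished edge at some contact. In that case $K'$ has an edge, and hence three loose ends. This gives (E1) and (E2).

Finally, let $K$ be non-empty and periodic. If it has no edges then all its vertices are extreme. Otherwise $K'$ is non-empty and has a loose end. This gives (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_proportions}]
The marked graph of $\mathcal L$ is already stretched, so existence follows from the last sentence of Theorem \ref{thm_stretch}.

Suppose that there are no free ends, and let $p$ and $q$ be two realisations with the same proportions. The function $\delta(v)=d(p(v),q(v))$ on contacts is $\Gamma$-invariant, so it attains its maximum at some contact $v$. Assume that the maximum is positive, and let $\sigma$ be the segment passing through $v$.

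Parametrise $p(\sigma)$ and $q(\sigma)$ by $[0,1]$ at constant speed. Corresponding contacts have the same parameter. The distance between the two parametrisations is convex, and its value at the interior parameter of $v$ is at least its values at $0$ and $1$. It is therefore constant, and both segments lie on one geodesic $\Lambda$.

An endpoint $w$ of $\sigma$ is then also a maximum of $\delta$. The same argument shows that the segment passing through $p(w)$ lies on the geodesic through $p(w)$ and $q(w)$, which is $\Lambda$. This contradicts transversality at $w$.
\end{proof}

\section{Pseudotriangulations}

\subsection{Pseudotriangulations on negatively curved surfaces}

A \emph{pseudotriangle} is a simple geodesic polygon with three angles less than $\pi$, called its \emph{corners}, and with all other angles greater than $\pi$. A \emph{pointed pseudotriangulation} of a closed negatively curved surface is a geodesic graph in which every vertex has an angle greater than $\pi$ and every face lifts to a pseudotriangle. In the Euclidean plane the graph is finite and connected, the unbounded face is the exterior of a strictly convex polygon, and the condition on faces applies to the bounded ones.

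Theorem \ref{thm_stretch} produces many such graphs. The hypothesis below is a surface version of the count in \cite{OSSS}.

\begin{proposition}\label{prop_cpt}
Suppose that $\Gamma$ acts freely. Let $M$ be a marked graph in which every vertex is reflex and every face is a disc with exactly three undistinguished angles. Assume that each non-empty vertex set $Y$ is incident with at least $2|Y|$ edges, with equality only if all faces of $M-Y$ are discs. Then $M$ stretches to a pointed pseudotriangulation.
\end{proposition}

\begin{proof}
By Hall's theorem each vertex can choose two incident edges so that no edge is chosen twice. Lift these choices to all covers.

Let $K$ be a compact or periodic subcomplex of $\tilde M$. In the periodic case, pass to the quotient by an orientation preserving period. Then $K$ is a finite complex in a plane or an open annulus. Taking a component and filling its bounded complementary regions creates no new extreme vertices. So we may assume that $K$ is connected, that $\chi(K)\in\{0,1\}$, and that each component of its interior $K^\circ$ is a disc or an essential annulus.

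Let $K$ have $n$ vertices, $\phi$ faces and $b$ extreme vertices. Let $v$ vertices and $e$ edges be interior. Let $l$ edges have a face of $K$ on just one side, and let $r$ edges have one on neither side. Counting angles in faces gives $2e+l=3\phi+n-b$. Since $\chi(K)=n-(e+l+r)+\phi$ and $\chi(K^\circ)=v-e+\phi$, this becomes
\[
b=\chi(K)+2\chi(K^\circ)+r+(e-2v).
\]
Edges chosen by interior vertices are interior, so $e\geq2v$. If $\chi(K)=1$ it follows that $b\geq1$, that $b\geq2$ when $K$ has an edge, and that $b\geq3$ when $K$ has a cycle.

If $\chi(K)=0$ and $b=0$, then $K^\circ$ is an essential annulus and $e=2v>0$. So every interior edge is chosen by an interior vertex. The image $Y$ of the interior vertices is then incident with exactly $2|Y|$ edges, and $K^\circ$ maps into a face of $M-Y$. This is impossible because that face is a disc. Hence $M$ has a stretching.

It remains to see that a stretched face $F$ of $\tilde M$ is a simple polygon. Its outer boundary cycle has three convex angles by Lemma \ref{lem_tips}. If $\partial F$ were larger than this cycle, some inner angle of the cycle would be subdivided, with its first and last parts in $F$. This would give $F$ a fourth angle less than $\pi$.
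\end{proof}

For example, delete an edge from a triangulation with one vertex, and distinguish one angle of the resulting quadrilateral. The hypothesis holds, so every closed negatively curved surface has a pointed pseudotriangulation.

\subsection{Applications in geometric rigidity theory}

\begin{theorem}\label{thm_cauchy}
Let $P$ and $P'$ be pointed pseudotriangulations, either both in the Euclidean plane or of two closed hyperbolic surfaces. Suppose that a homeomorphism of the ambient surfaces takes $P$ to $P'$, preserves edge lengths, and takes reflex angles to reflex angles. Then some isometry induces the same correspondence of vertices, edges and faces.
\end{theorem}

The proof rests on the following analogue of Cauchy's arm lemma. Motions that open a pseudotriangle are familiar from \cite{Str}. The point here is that the corners never move more, in total, than the reflex angles do.

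\begin{lemma}\label{lem_arm}
Let $D$ and $D'$ be pseudotriangles in the Euclidean or hyperbolic plane with corresponding corners and equal corresponding edge lengths. Let $\theta_u$ and $\theta'_u$ be their angles at a vertex $u$. Then
\begin{equation}\label{eq_arm}
\sum_{u\text{ corner}}|\theta_u-\theta'_u|\ \leq\ \sum_{u\text{ reflex}}|\theta_u-\theta'_u|.
\end{equation}
If the right hand side is positive, then the inequality is strict in the hyperbolic plane, and in the Euclidean plane equality implies that all three corners change.
\end{lemma}

\begin{proof}
The convex hull of a pseudotriangle is the triangle on its corners, and the reflex vertices lie in the interior of this triangle. So a pseudotriangle is a triangle from which a convex pocket, possibly empty, has been removed along each side, leaving a positive angle at each corner. Conversely, every such figure is a pseudotriangle, since each pocket lies within its own angle at both ends of its base. The edge lengths and reflex angles determine the pockets, hence the triangle, and hence the pseudotriangle.

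Represent points by vectors in $\mathbb R^3$, on the hyperboloid or on the plane $z=1$. Travelling round a closed polygon writes the identity as a product of translations along its edges and rotations about its vertices. Identify the unit infinitesimal rotation about a point with its vector. With edge lengths fixed, the derivative of this closing condition is
\[
\sum_u\dot\theta_u\,u=0.
\]
The three corners are linearly independent. By the implicit function theorem, the reflex angles can be varied freely near a given pseudotriangle, and the corner angles follow smoothly.

A reflex vertex is a positive combination $a_1u_1+a_2u_2+a_3u_3$ of the corners. The sum $a_1+a_2+a_3$ equals $1$ in the Euclidean case and is less than $1$ in the hyperbolic case. So decreasing some reflex angles strictly increases every corner angle. The total increase is at most the total decrease, and is strictly smaller in the hyperbolic case.

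Now decrease the reflex angles of $D$ linearly to the values $\min(\theta_u,\theta'_u)$. We check that this motion can be completed. Along it the corner angles increase, so the angles of the triangle stay bounded away from $0$. Opening a convex pocket lengthens its base, so the sides of the triangle stay bounded away from $0$, and they are bounded above by the perimeter. The reflex angles stay in a compact subinterval of $(\pi,2\pi)$. Any limit is therefore a non-degenerate triangle with convex pockets and positive corner angles, and the motion continues from it.

Do the same with $D'$. The two motions end at congruent pseudotriangles, and together they decrease the reflex angles by exactly the right hand side of (\ref{eq_arm}). The inequality, and its strictness in the hyperbolic case, follow from the triangle inequality at each corner.

If both motions are non-trivial, then both strictly increase every corner and the triangle inequality is strict. So equality with a positive right hand side means that exactly one motion is non-trivial, and then all three corners change.
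\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cauchy}]
For a vertex $v$, let $r_v$ be the absolute change in its reflex angle between $P$ and $P'$. Let $c_v$ be the sum of the absolute changes in its other angles. The angles at $v$ add up to $2\pi$, so $r_v\leq c_v$. Summing (\ref{eq_arm}) over the pseudotriangles gives
\[
\sum_v r_v\ \leq\ \sum_v c_v\ \leq\ \sum_{v\text{ reflex in a pseudotriangle}}r_v .
\]
Thus $r_v=c_v$ for all $v$, and equality holds in (\ref{eq_arm}) for every pseudotriangle. In the hyperbolic case this forces $r_v=0$ for all $v$.

In the Euclidean case it forces $r_v=0$ on the outer boundary. Let $W=\{v:r_v>0\}$. If $w\in W$, then all three corners of the pseudotriangle in which $w$ is reflex change, so their vertices belong to $W$. Hence every point of $W$ is interior to the convex hull of $W$, and $W$ is empty.

In both cases no angle changes. Corresponding faces are congruent, and the congruences fit together to give an isometry.
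\end{proof}

A pointed pseudotriangulation $P$ with $n$ vertices on a closed orientable surface of genus $g$ has $2n+6g-6$ edges, by Euler's formula and a count of angles. Consider pairs consisting of a point of Teichm\"uller space and an equivariant placement of the lifted vertices in the hyperbolic plane. These pairs form a manifold of the same dimension $2n+6g-6$. Let $\mathcal U_P$ be the open subset on which the graph straightens to a pointed pseudotriangulation isotopic to $P$ with the same reflex angles. Theorem \ref{thm_cauchy} and invariance of domain give the following.

\begin{corollary}
The edge lengths are global coordinates on $\mathcal U_P$. That is, they map it homeomorphically onto an open subset of $\mathbb R^{2n+6g-6}$.
\end{corollary}

When the hyperbolic metric is held fixed, contact systems give a certificate of rigidity. Let $\Sigma$ be a closed orientable hyperbolic surface. Dewar et al.\ \cite[Theorem 1.1]{Dew} prove that a $\Gamma$-gain graph is isostatic (generically minimally rigid under symmetry preserving motions) if and only if it is $(2,3,1,0)$-gain sparse and $|E|=2|V|$. A contact system with graph $G$ has $f(G)$ orbits of free ends, so Theorem \ref{thm_main} gives the following.

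\begin{corollary}\label{cor_rigid}
A graph embedded in a closed orientable hyperbolic surface is isostatic if and only if it is equivalent to the graph of a generic contact system of geodesic segments without free ends.
\end{corollary}

\begin{remark}
Our proof of Theorem \ref{thm_main} needs both strict negativity of the curvature and compactness of the quotient. It does not cover groups with cusps, and it says nothing about the sphere. These seem to be the natural next cases.
\end{remark}

\section{Unions and intersections}\label{sec_unions}

In this section we prove Proposition \ref{prop_ends}. Let $G$ be sparse and without isolated vertices, so that every face has an edge in its boundary. We abbreviate $\kappa(\Gamma_K)$ to $\kappa(K)$. Note that $\kappa$ can only decrease when a group is enlarged.

\begin{lemma}\label{lem_groups}
Let $A$ and $B$ be stabilisers of components of the preimages of two connected subcomplexes of $G$, and let $C\leq A\cap B$. Then
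\[
\kappa(A)+\kappa(B)\leq\kappa(\langle A,B\rangle)+\kappa(C).
\]
\end{lemma}

\begin{proof}
We first show that if $A$ contains reflections in two crossing mirrors then it is not elementary. The component stabilised by $A$ is connected, so it meets both mirrors. Mirrors avoid $\tilde G$, so the component contains both of them. Hence $A$ contains every reflection whose mirror meets one of the two. Since mirrors are axes, crossing points recur periodically along both lines, and each is the centre of a rotation in $A$. But the rotation centres of an elementary group lie on one geodesic.

For the inequality we may assume that $C=A\cap B$, that $A$ and $B$ are elementary, and that neither contains the other, since the other cases are immediate.

If $C$ is trivial, the inequality can only fail when $|A|=|B|=2$. In that case $\langle A,B\rangle$ is dihedral, so it is elementary and the inequality holds.

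If $C$ is non-trivial then $\kappa(A)=\kappa(B)=1$, and we are done if $|C|=2$. If $C$ is infinite then $A$ and $B$ preserve the same axis. If $C$ is finite with $|C|\geq3$, then it is a group of rotations by the first paragraph, so $A$ and $B$ are finite and fix its centre. In these last two cases $\langle A,B\rangle$ is elementary and both sides equal $2$.
\end{proof}

\subsection{Distributing the free ends}

Let $x$ assign a non-negative integer $x_F$ to each face of $G$. For a subcomplex $K$ put
\[
f_x(K)=2|V(K)|-|E(K)|-\sum_{F\subset K}x_F.
\]
Then
\begin{equation}\label{eq_modular}
f_x(K_1\cup K_2)+f_x(K_1\cap K_2)=f_x(K_1)+f_x(K_2).
\end{equation}
Call $x$ \emph{admissible} if
\begin{equation}\label{eq_adm}
f_x(K)\geq\kappa(K)\quad\text{for every connected subcomplex $K$ with an edge,}
\end{equation}
and call such a $K$ \emph{critical} if equality holds.

The zero function is admissible. Indeed, every component of the graph underlying $K$ has $f\geq0$, and a component $H$ with an edge has $f(H)\geq\kappa(H)\geq\kappa(K)$.

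\begin{lemma}\label{lem_union}
If $x$ is admissible, then the union of two critical subcomplexes with a common edge is critical.
\end{lemma}

\begin{proof}
Let $C_0,\dots,C_m$ be the components of $K_1\cap K_2$, where $C_0$ contains an edge. Then $f_x(C_0)\geq\kappa(C_0)$. Each other component has an edge or is a single vertex, so $f_x(C_j)\geq\min(2,\kappa(C_j))$.

Choose components of the preimages of $K_1$ and $K_2$ that share a lift of $C_0$, and let $A$ and $B$ be their stabilisers. By van Kampen's theorem, $\Gamma_{K_1\cup K_2}$ is generated by $A$, $B$ and one further element for each of $C_1,\dots,C_m$.

Adjoining one element to a group lowers $\kappa$ by at most $2$. The group $A$ contains a conjugate of $\Gamma_{C_j}$, so every group containing $A$ has $\kappa\leq\kappa(C_j)$. Thus adjoining the $j$th element lowers $\kappa$ by at most $\min(2,\kappa(C_j))$. By Lemma \ref{lem_groups} and (\ref{eq_modular}),
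\[
\kappa(K_1\cup K_2)\geq\kappa(A)+\kappa(B)-\sum_{j=0}^m f_x(C_j)=f_x(K_1\cup K_2).
\]
The reverse inequality is (\ref{eq_adm}).
\end{proof}

Admissible functions satisfy $\sum x_F\leq f(G)$, so we can choose a maximal one. Every face then lies in a critical subcomplex. Any two faces are joined by a chain of faces in which consecutive members share an edge. By Lemma \ref{lem_union} the whole of $O$ is critical, which means that $\sum x_F=f(G)$.

Take one token for each edge and $x_F$ tokens for each face $F$, making $2|V(G)|$ tokens in all. Given a set of tokens, let $K$ be the closure of their edges and faces. By (\ref{eq_adm}) the set has at most $2|V(K)|$ members. Hall's theorem therefore assigns every token to an incident vertex so that each vertex receives exactly two.

Orient each edge away from the vertex that receives its token. For each token of a face $F$, draw a short arc into $F$ from the vertex that receives it. This is a system of ends, and a subcomplex $K$ of $G$ has exactly $f_x(K)$ loose ends.

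\subsection{Loose ends in the plane}

The counts now hold in the quotient. The next two lemmas transfer them to $X$ and complete the proof of Proposition \ref{prop_ends}.

\begin{lemma}\label{lem_oneend}
A non-empty subcomplex $K$ of $\tilde G$ that is compact or periodic has a loose end.
\end{lemma}

\begin{proof}
Suppose not. For vertices of $\tilde G$, write $w\to u$ if $u$ is the head of an edge leaving $w$, or if $u$ is on the boundary of a face containing a short arc of $w$. No arrow leaves $K$.

The quotient of this digraph by $\Gamma$ is finite. By following arrows we find a vertex $v\in K$ whose orbit lies in a strongly connected component of the quotient that no arrow leaves. The vertices of this component, together with the closed edges and faces containing their ends, form a connected subcomplex $\overline K$ of $G$. It has an edge and no loose ends. By (\ref{eq_adm}), $\Gamma_{\overline K}$ is not elementary.

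Let $Z$ be the set of vertices of $\tilde G$ lying over $\overline K$, and let $R\subset Z\cap K$ be the set of vertices reachable from $v$. Put
\[
\Gamma^+=\{\gamma:\gamma v\in R\},\qquad \Delta=\langle\Gamma^+\rangle .
\]
The set $\Gamma^+$ is closed under multiplication. We claim that $\Gamma_{\overline K}\leq\Delta$.

First, if $u\in Z$ and $\alpha u,\beta u\in R$, then $\alpha\beta^{-1}\in\Delta$. To see this, choose $\delta$ so that $\delta v$ is reachable from $u$, and note that $\alpha\delta,\beta\delta\in\Gamma^+$.

Next suppose that $w\to u$ with $w\in Z$ and $u\in\Delta R$. Choose $\beta$ with $\beta w\in R$. Then $\beta u\in R$, so $\beta\in\Delta$ and $w\in\Delta R$. Thus $\Delta R$ is closed under following arrows within $Z$ in either direction. It therefore contains all vertices of the component of the preimage of $\overline K$ through $v$. If $\gamma$ stabilises this component then $\gamma v\in\Delta R$, so $\gamma\in\Delta$. This proves the claim.

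If all elements of $\Gamma^+$ have finite order, then $\Gamma^+$ is a torsion subgroup, so $\Delta$ is finite. Otherwise $\Gamma^+$ contains some $\eta$ of infinite order. Since $\Gamma^+v\subset K$, the set $K$ is then periodic, and it lies within bounded distance of an axis $\Lambda$. For $s\in\Gamma^+$ the points $s\eta^kv$ with $k\geq0$ lie in $K$. So $s$ takes the axis of $\eta$ to an axis sharing an end with $\Lambda$, that is, to $\Lambda$. Taking $s=1$ shows that $\Lambda$ is the axis of $\eta$, and hence $\Delta$ preserves $\Lambda$. In both cases $\Delta$ is elementary, a contradiction.
\end{proof}

\begin{lemma}
A compact subcomplex of $\tilde G$ with an edge has at least three loose ends.
\end{lemma}

\begin{proof}
Let $m$ be the least number of loose ends of a connected compact subcomplex with an edge, and call those attaining it \emph{minimal}. Suppose that $m\leq2$. An isolated vertex has two loose ends, so every non-empty compact subcomplex has at least $m$. The number of loose ends satisfies the identity (\ref{eq_modular}). Hence the union of two intersecting minimal subcomplexes is minimal.

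Let $K$ be minimal, and let $\Delta$ be generated by the elements $\gamma$ with $\gamma K\cap K\neq\emptyset$. Then $\Delta K$ is a component of the preimage of the image $\overline K$ of $K$, and its stabiliser is $\Delta$. If $\Delta$ is finite then $\Delta K$ is minimal, and
\[
m=|\Delta|\,f_x(\overline K)\geq|\Delta|\,\kappa(\Delta)\geq3 .
\]

So $\Delta$ is infinite and contains an element $\gamma$ of infinite order. Some connected finite union $K'$ of translates of $K$ contains both $K$ and $\gamma K$. Then $K'$ is minimal and meets $\gamma K'$, so $K_N=\bigcup_{j=0}^N\gamma^jK'$ is minimal for every $N$.

By Lemma \ref{lem_oneend} the periodic subcomplex $\bigcup_{j\in\mathbb Z}\gamma^jK'$ has a loose end, which we may take at a vertex of $K'$. Its translates give $N+1$ loose ends of $K_N$. This is a contradiction for $N\geq m$.
\end{proof}

\section{A directed Tutte theorem}\label{sec_tutte}

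For $y,z\in X$ let $\log_yz$ be the initial velocity of the geodesic that runs from $y$ to $z$ in unit time. We use the same notation along the edges of a geodesic graph in a quotient. A placement $p$ of the vertices of a graph is \emph{balanced} for weights $w_{vu}$ if
\[
\sum_uw_{vu}\log_{p(v)}p(u)=0\quad\text{for every vertex }v .
\]

\begin{theorem}[Luo, Wu and Zhu \cite{LWZ}]\label{thm_LWZ}
Take a simplicial triangulation of a closed orientable surface of negative curvature, and give every directed edge a positive weight. Among the maps of the $1$-skeleton that are homotopic to the inclusion and take edges to geodesics, exactly one is balanced. Its image is the $1$-skeleton of a geodesic triangulation.
\end{theorem}

We need to allow zero weights. Let $T$ be a $\Gamma$-invariant simplicial triangulation of $X$, with invariant weights $w_{vu}\geq0$ on its directed edges. If $w_{vu}>0$, call $u$ a \emph{heavy neighbour} of $v$ and call the directed edge $vu$ \emph{heavy}. An \emph{exit} of a vertex set $U$ is a vertex of $U$ with a heavy neighbour outside $U$.

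\begin{theorem}\label{thm_tutte}
Suppose that
\begin{itemize}
\item[(T1)] every non-empty vertex set that is finite or periodic has an exit, and
\item[(T2)] every finite vertex set containing the vertices of a triangle of $T$ has at least three exits.
\end{itemize}
Then there is an equivariant homeomorphism $p$ of $X$ that takes the edges of $T$ to geodesic segments and is balanced.
\end{theorem}

\begin{proof}
\emph{Step 1: approximation.} For $0<\varepsilon\leq1$, replace each zero weight by $\varepsilon$. By residual finiteness there is an orientation preserving normal subgroup $\Gamma_0$ of finite index, in which every non-trivial element moves every vertex a combinatorial distance of at least three. Then $T/\Gamma_0$ is a simplicial triangulation of a closed orientable surface.

Theorem \ref{thm_LWZ} gives a unique balanced $\Gamma_0$-equivariant placement $p_\varepsilon$, and this is a geodesic triangulation of $X$. For $\gamma\in\Gamma$ the placement $\gamma^{-1}p_\varepsilon\gamma$ is also balanced and $\Gamma_0$-equivariant. So $p_\varepsilon$ is $\Gamma$-equivariant.

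\emph{Step 2: the placements stay bounded.} We use a maximum principle in the spirit of \cite{LWZ}. Put $b(v)=d(p_\varepsilon(v),v)$ and $\mu=\max_vb(v)$. Suppose that $\mu\to\infty$ along a sequence of values of $\varepsilon$. We may assume that the maximum is always attained at the same vertex $v_0$.

Let $c$ bound $d(u,v)$ for adjacent $u$ and $v$. Let $D$ bound the total weight at a vertex divided by the least heavy weight. Fix $a\geq0$, take $\mu>a$, and consider a vertex $v$ with $b(v)\geq\mu-a$. Let $\nu$ be the unit vector at $p_\varepsilon(v)$ pointing away from $v$. For every neighbour $u$, convexity of the distance from $v$ gives
\begin{equation}\label{eq_radial}
\langle\log_{p_\varepsilon(v)}p_\varepsilon(u),\nu\rangle\leq d(p_\varepsilon(u),v)-b(v)\leq a+c .
\end{equation}
By balance, the left hand side is at least $-D(a+c)$ when $u$ is heavy.

Let $\ell$ be the length of such a heavy edge. If $\ell\geq2D(a+c)$, the edge makes an angle of at least $\pi/3$ with $-\nu$. The curvature is bounded above by a negative constant, so in that case
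\[
d(p_\varepsilon(u),v)\geq b(v)+\ell-c_0
\]
for a constant $c_0$. By (\ref{eq_radial}) it follows that $\ell\leq a+c+c_0$. In all cases $\ell$ is bounded in terms of $a$ alone, and $b(u)\geq\mu-a-\ell-c$.

Let $W$ be the union of the orbits of the vertices reachable from $v_0$ along heavy edges. There are finitely many orbits. By induction, starting with $a=0$, the heavy edges leaving vertices of $W$ have lengths bounded along our sequence.

Let $U$ be the vertex set of the component through $v_0$ of the graph formed by these edges. It has no exits, and its stabiliser has finitely many orbits on it. By (T1) the stabiliser is not elementary, so it contains elements $\gamma_1,\gamma_2$ of infinite order with different axes. Fixed paths in $U$ join $v_0$ to $\gamma_1v_0$ and $\gamma_2v_0$, so both elements move $p_\varepsilon(v_0)$ a bounded distance. Thus $p_\varepsilon(v_0)$ stays within a bounded distance of two different axes, and hence in a bounded set. This contradicts $\mu\to\infty$.

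We can therefore choose a sequence $\varepsilon\to0$ along which $p_\varepsilon$ converges to an equivariant placement $p$. It is balanced for the original weights. By equivariance, $p$ places only finitely many vertices in any compact set.

\emph{Step 3: no triangle degenerates.} Suppose that $p$ places the vertices of a triangle $\tau$ on a geodesic $\Lambda$. Let $Q$ be the subcomplex of $T$ induced by the vertices placed on $\Lambda$. Call a vertex of $Q$ \emph{crossing} if it has a heavy neighbour outside $Q$. By balance, it then has heavy neighbours placed strictly on each side of $\Lambda$.

Delete the crossing vertices, as points, from $Q$. Let $\Omega$ be the component of what remains that contains the interior of $\tau$, and let $U$ be the set of vertices in its closure. Every exit of $U$ is crossing.

We claim that $U$ has at most two crossing vertices. Suppose that $v_1,v_2,v_3$ are three, and let $u_j^+$ and $u_j^-$ be neighbours of $v_j$ placed on the two sides of $\Lambda$. Join the centre of $\tau$ to each $v_j$ by a path in $\Omega\cup\{v_j\}$. Choose a closed neighbourhood $N$ of $\Lambda$, of constant width, that contains none of the points $p(u_j^\pm)$.

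For small $\varepsilon$ in our sequence, the homeomorphism $p_\varepsilon$ maps the three paths into the interior of $N$. It also maps the paths $u_j^-v_ju_j^+$ to curves that meet $N$ in three disjoint arcs, each joining the two sides of the strip $N$. One of these arcs, say the second, separates the other two in $N$. But our path from $v_1$ to $v_3$ through the centre of $\tau$ avoids it. This proves the claim.

By (T2) the set $U$ is infinite. So $p(U)$ is unbounded, and $\Omega$ contains infinitely many open edges whose images have positive length. Infinitely many of these lie in one orbit. An element taking one of them to another preserves $\Lambda$, and hence preserves $Q$, the set of crossing vertices, and $\Omega$. So the common stabiliser of $\Lambda$ and $\Omega$ is infinite, and contains an element of infinite order. It follows that $U$ is periodic. Its set of crossing vertices is finite and invariant under this element, so it is empty. This contradicts (T1).

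\emph{Step 4: conclusion.} All triangles are non-degenerate under $p$. Their orientations and angles are therefore limits of those under $p_\varepsilon$, and the angles at each vertex add up to $2\pi$. So $p$ extends over the triangles to an equivariant local homeomorphism of $X$. Since $\Gamma$ is cocompact this is a covering map, and hence a homeomorphism.
\end{proof}

\section{Stretching marked graphs}\label{sec_stretch}

\begin{proof}[Proof of Theorem \ref{thm_stretch}]
Suppose that $M$ is stretched. Then every tip of a subcomplex is an extreme vertex, and Lemma \ref{lem_tips} gives (E1) and (E2). It also gives (E3) unless the subcomplex lies in a geodesic. In that case the subcomplex has no faces. If it had no extreme vertex, then all its vertices would be straight with both distinguished edges present. This would give a closed walk in $M$ of the excluded kind.

Conversely, assume (E1)--(E3). By (E2), $\tilde M$ has no loops or parallel edges. We extend it to an invariant simplicial triangulation $T$ by adding vertices inside the faces, which we call \emph{auxiliary}, so that the following hold.
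\begin{itemize}
\item[(A1)] $\tilde M$ is an induced subgraph, and every triangle has an auxiliary vertex.
\item[(A2)] The auxiliary vertices in each face induce a $3$-connected graph.
\item[(A3)] Each angle at a vertex $v$ of $\tilde M$ contains edges to at least three auxiliary vertices. One of these, chosen equivariantly and called \emph{special}, has no neighbour in $\tilde M$ other than $v$.
\end{itemize}

To construct $T$, remove from each face an open collar of its boundary. Triangulate the remaining connected surface finely and invariantly, with no interior edge joining two boundary vertices; a barycentric subdivision achieves this. Such a triangulation is $3$-connected. Then triangulate each collar by joining each angle to a run of at least three consecutive vertices on the inner boundary. Consecutive runs share one vertex, which forms a triangle with the edge between the two angles. An isolated vertex is joined to its whole surrounding cycle.

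Define heavy neighbours as follows.
\begin{itemize}
\item For an auxiliary or unmarked vertex, all neighbours are heavy.
\item For a straight vertex, the heavy neighbours are the two along its distinguished edges.
\item For a reflex vertex, they are the two neighbours that bound its distinguished angle and the special vertex of that angle.
\end{itemize}
Give the heavy edges arbitrary invariant positive weights, and give all other directed edges weight zero.

Suppose that Theorem \ref{thm_tutte} applies. At a straight vertex, balance makes the two distinguished edges opposite, with lengths inversely proportional to their weights. At a reflex vertex, three edges with distinct directions are in equilibrium, so they cut out three sectors that are each less than $\pi$. The distinguished angle is the union of two of these sectors, and so exceeds $\pi$. Thus it only remains to verify (T1) and (T2).

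Let $U$ be a non-empty finite or periodic vertex set with at most two exits. Call a face of $\tilde M$ \emph{full} if $U$ contains all its auxiliary vertices and all its boundary vertices. Let $K$ consist of the subgraph of $\tilde M$ induced by $U$ together with the full faces. This is a subcomplex, compact or periodic according as $U$ is finite or periodic. We make two observations.

\emph{First, an auxiliary vertex of $U$ in a face that is not full is an exit.} Suppose that it is not. By (A2), the auxiliary vertices of this face that are not exits induce a connected graph, so they all lie in $U$. By (A3), each boundary vertex of the face is adjacent to one of them, so it lies in $U$ as well. Hence the face is full.

\emph{Second, the extreme vertices of $K$ inject into the exits of $U$ that are special or belong to $\tilde M$.} Let $v$ be an extreme vertex that is not itself an exit. Then $v$ is not straight, and it has a special heavy neighbour in a face that is not full. That neighbour is an exit by the first observation, and it determines $v$.

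For (T1), suppose that $U$ has no exits. By the first observation $K$ is non-empty, and by the second it has no extreme vertex. A vertex that is isolated in $K$ is extreme, so this contradicts (E1) or (E3).

For (T2), suppose that $U$ is finite and contains the vertices of a triangle $\tau$. Let $F$ be the face containing $\tau$. If $F$ is full, then it is bounded and $K$ contains a cycle. But $K$ has at most two extreme vertices, contrary to (E2).

So $F$ is not full, and the auxiliary vertices of $\tau$ are exits. There are one or two of them. If there is one, it has two neighbours in $\tilde M$. If there are two, they lie in the same angle. In either case one of them is not special, so $K$ has at most one extreme vertex. By (E1) it is enough to show that $K$ has an edge.

This is clear from (A1) if $\tau$ has two vertices in $\tilde M$. Otherwise it has one such vertex $v$, and $v$ is not an exit because the other two vertices of $\tau$ are. If $v$ were unmarked, then by (A3) it would have three auxiliary neighbours in $U\cap F$, and all three would be exits. So $v$ is straight or reflex. It then has a heavy neighbour in $\tilde M$, which lies in $U$, and this gives the required edge.
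\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} N. Aerts and S. Felsner, Straight line triangle representations, \emph{Discrete Comput. Geom.} 57 (2017), 257--280.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CdV} Y. Colin de Verdi\`ere, Comment rendre g\'eod\'esique une triangulation d'une surface?, \emph{Enseign. Math.} 37 (1991), 201--212.

\bibitem{CKPS} J. Cruickshank, D. Kitson, S. C. Power and Q. Shakir, Topological inductive constructions for tight surface graphs, arXiv:1909.06545.

\bibitem{CS} J. Cruickshank and B. Schulze, Symmetric contact systems of segments, pseudotriangulations and inductive constructions for corresponding surface graphs, arXiv:2006.10519.

\bibitem{Dew} S. Dewar, A. La Porta, R. Monks, A. Nixon, K. Stokes and J. Vermant, Rigidity on compact surfaces through hyperbolic symmetries, arXiv:2607.05023.

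\bibitem{FM} H. de Fraysseix and P. Ossona de Mendez, Barycentric systems and stretchability, \emph{Discrete Appl. Math.} 155 (2007), 1079--1095.

\bibitem{Haas} R. Haas, D. Orden, G. Rote, F. Santos, B. Servatius, H. Servatius, D. Souvaine, I. Streinu and W. Whiteley, Planar minimally rigid graphs and pseudo-triangulations, \emph{Comput. Geom.} 31 (2005), 31--61.

\bibitem{JKT} T. Jord\'an, V. E. Kaszanitzky and S. Tanigawa, Gain-sparsity and symmetry-forced rigidity in the plane, \emph{Discrete Comput. Geom.} 55 (2016), 314--372.

\bibitem{KS} R. Kenyon and S. Sheffield, Dimers, tilings and trees, \emph{J. Combin. Theory Ser. B} 92 (2004), 295--317.

\bibitem{LL} Yanwen Luo and Yuan Luo, Morphing graphs on hyperbolic surfaces, arXiv:2607.21469.

\bibitem{LWZ} Y. Luo, T. Wu and X. Zhu, The deformation space of geodesic triangulations and generalized Tutte's embedding theorem, \emph{Geom. Topol.} 27 (2023), 3361--3385; arXiv:2105.00612, Theorems 1.5 and 1.6.

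\bibitem{OSSS} D. Orden, F. Santos, B. Servatius and H. Servatius, Combinatorial pseudo-triangulations, \emph{Discrete Math.} 307 (2007), 554--566.

\bibitem{Str} I. Streinu, Pseudo-triangulations, rigidity and motion planning, \emph{Discrete Comput. Geom.} 34 (2005), 587--635.

\bibitem{Tho} C. Thomassen, Representations of planar graphs, presentation at Graph Drawing '93, Paris, 1993.

\end{thebibliography}

\end{document}
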